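\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lemma}[thm]{\sc Lemma}
\numberwithin{equation}{section}

\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\MM{\mathbb M}
\def\TT{\mathbb T}
\def\YY{\mathbb Y}
\def\ZZ{\mathbb Z}
\def\F{\mathcal F}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\X{\mathbf X}
\def\1{\mathbf 1}
\def\wh{\widehat}

\begin{document}

\title{A Direct Coupling for Asymptotic Total Variation Tests for Copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Fermanian, Radulovi\'c and Wegkamp (2015) showed that the nonparametric bootstrap reproduces the law of the empirical copula process indexed by signed sums of $L_n$ disjoint boxes, when $L_n$ is of order $(\log n)^\gamma$ with $0<\gamma<1$. We give a short, self-contained proof. Each bootstrap draw is paired with a new observation that usually falls in the same cell of a grid. One elementary maximal inequality for these pairs, together with the mean value theorem, shows that the two copula processes are uniformly close. No limit theorem for empirical processes and no Gaussian approximation is used. The argument also removes the bounded variation assumption on the partial derivatives of the copula, lets $L_n$ grow like a small power of $n$, and extends to composite null hypotheses.

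\medskip

{\it AMS 2020 subject classifications:} Primary 62G09; secondary 60F17, 62G10, 62H05.

{\it Keywords:} Bootstrap, copula, coupling, empirical copula process, goodness-of-fit test.

\section{Introduction}

This paper concerns the bootstrap calibration of goodness-of-fit tests built on the empirical copula process
\begin{equation}
\ZZ_n(\bu)=\sqrt n(\CC_n-C)(\bu),\qquad \bu\in[0,1]^d,\quad d\ge2.
\end{equation}
Here $\CC_n$ is the empirical copula of $n$ independent observations from a continuous distribution with copula $C$. The asymptotic total variation (ATV) test of Fermanian, Radulovi\'c and Wegkamp (2015) uses the statistic
\begin{equation}\label{Tn}
\TT_n=\sup_{B_1,\ldots,B_{L_n}}\sum_{k=1}^{L_n}|\ZZ_n(B_k)|,
\end{equation}
where $B_1,\ldots,B_{L_n}$ run over disjoint boxes and $L_n\to\infty$. For a fixed number of boxes, the bootstrap is justified by the weak convergence of $\ZZ_n$ and of its bootstrap version $\ZZ_n^*$ to a common limit; see Fermanian et al.\ (2004), Segers (2012) and B\"ucher and Volgushev (2013). For a growing number of boxes, this argument is not available. The main result of Fermanian et al.\ (2015), their Theorem 1, is that the two laws nevertheless merge in the bounded Lipschitz distance.

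Their proof has two stages. First, $\ZZ_n$ and $\ZZ_n^*$ are linearized separately. This requires oscillation inequalities, the Chung--Smirnov law of the iterated logarithm, the Bahadur--Kiefer theorem and its bootstrap analogue (Cs\"org\H{o} and Mason, 1989), and bounds on weighted empirical processes. Second, after computing VC indices and an envelope, they compare the linear parts by means of a general bootstrap theorem of Radulovi\'c (2012). Later work offers other tools for the second stage. Chernozhukov et al.\ (2016) treat suprema through Gaussian couplings. Cattaneo et al.\ (2026, Theorem 5.7) couple a whole empirical process of VC type with its bootstrap version at a polynomial rate, using Lindeberg's method, Gaussian smoothing and Strassen's theorem. These are substantial results, and they leave the first stage to be done.

Our goal is a proof that needs none of them. We construct the bootstrap sample jointly with an independent copy of the data, one pair of points at a time. If $\alpha_n^*$ and $\alpha_n'$ are the two ordinary empirical processes, then $\alpha_n'(\bu)-\alpha_n^*(\bv)$ is, given the data, a normalized sum of independent terms with small variance whenever $\bu$ is near $\bv$. Bounding the maximum of these sums is the only probabilistic estimate required. It shows that the two processes are close, and also that each of them oscillates little. A deterministic lemma then passes from distribution functions to copulas, for the data and the bootstrap alike.

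The ingredients have well-known origins. Proving bootstrap consistency by coupling the summands is the Mallows metric method of Bickel and Freedman (1981), and our pairing is the usual maximal coupling of two discrete laws (Lindvall, 1992). The deterministic lemma is a quantitative form of the proof of Hadamard differentiability in B\"ucher and Volgushev (2013, Theorem 2.4), and it handles the boundary as Segers (2012) does. Subtracting two such expansions is the device behind the delta method for the bootstrap (van der Vaart and Wellner, 1996, Section 3.9). What we add is the observation that a single estimate on the coupled samples serves both stages.

Section 2 states the main result, and Section 3 its version for parametric families. Section 4 contains the proofs. The appendix recalls a standard maximal inequality, with its proof.

\section{The Asymptotic Total Variation Test}

{\sc Notations.} Let $\X_1,\ldots,\X_n$ be independent, with continuous distribution function $H$ on $\RR^d$, marginals $F_1,\ldots,F_d$ and copula $C$. A bootstrap sample $\X_1^*,\ldots,\X_n^*$ is drawn from them with replacement. The empirical distribution functions of the two samples are $\HH_n$ and $\HH_n^*$, and $\EE^*$, $\PP^*$ refer to conditioning on $\X_1,\ldots,\X_n$. For a distribution function $G$ with marginals $G_j$, put $G_j^-(s)=\inf\{x: G_j(x)\ge s\}$ and
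\[
\Phi G(\bu)=G\big(G_1^-(u_1),\ldots,G_d^-(u_d)\big),\qquad \bu\in[0,1]^d.
\]
Thus $\CC_n=\Phi\HH_n$, and
\[
\ZZ_n=\sqrt n(\Phi\HH_n-C),\qquad \ZZ_n^*=\sqrt n(\Phi\HH_n^*-\Phi\HH_n).
\]

A box is a set $B=\prod_{j=1}^d(s_j,t_j]\subset[0,1]^d$. For a function $z$ on $[0,1]^d$, the increment $z(B)$ is the usual alternating sum of the values of $z$ at the $2^d$ corners of $B$. Let $\F_n$ consist of all $f=\sum_{k=1}^{L_n}c_k\1_{B_k}$ with signs $c_k=\pm1$ and disjoint boxes $B_k$, and set $z(f)=\sum_kc_kz(B_k)$. Writing $\|\cdot\|_\infty$ for the supremum norm of both functions and vectors, we have
\begin{equation}\label{corners}
\|z\|_{\F_n}:=\sup_{f\in\F_n}|z(f)|\le 2^dL_n\|z\|_\infty.
\end{equation}
In this notation $\TT_n=\|\ZZ_n\|_{\F_n}$, and its bootstrap version is $\TT_n^*=\|\ZZ_n^*\|_{\F_n}$. Finally, $BL_1$ is the set of functions $h:\ell^\infty(\F_n)\to[-1,1]$ such that $|h(y)-h(z)|\le\|y-z\|_{\F_n}$.

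\medskip

{\sc Assumptions.} Only one condition is needed.
\begin{itemize}
\item[(A1)] For each $j$, the derivative $C_j(\bu)=\partial C(\bu)/\partial u_j$ exists whenever $0<u_j<1$. There are constants $r>0$, $\beta\ge0$ and $K_0<\infty$ such that
\[
|C_j(\bu)-C_j(\bv)|\le K_0\Big(u_j^{-\beta}(1-u_j)^{-\beta}+v_j^{-\beta}(1-v_j)^{-\beta}\Big)\sum_{l=1}^d|u_l-v_l|^r
\]
for all $\bu,\bv\in[0,1]^d$ with $0<u_j,v_j<1$.
\end{itemize}
With these constants, define
\begin{equation}
q=d+2+2(1+\beta)/r.
\end{equation}

\begin{thm}\label{main}
Under (A1), there is a constant $K$, depending only on $d,r,\beta$ and $K_0$, such that for all $n\ge2$ and $L_n\ge1$,
\begin{equation}\label{rate}
\EE\left[\sup_{h\in BL_1}\big|\EE[h(\ZZ_n)]-\EE^*[h(\ZZ_n^*)]\big|\right]\le K L_n\,n^{-1/(2q)}(\log n)^{1/2}.
\end{equation}
In particular, the left side tends to zero if $L_n=O(n^\kappa)$ for some $\kappa<1/(2q)$.
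\end{thm}

{\sc Remark.} Theorem 1 of Fermanian et al.\ (2015) asserts that the left side of (\ref{rate}) tends to zero under two conditions. Their (C1) is (A1) together with bounded variation of every $C_j$. Their (C2) says that $L_n$ is of order $(\log n)^\gamma$ with $0<\gamma<1$. Their theorem is therefore a special case of Theorem \ref{main}. We have not tried to optimize $q$.

\medskip

Taking $h(z)=g(\|z\|_{\F_n})$ gives the result used to calibrate the test.

\begin{cor}
Under (A1), if $L_n=O(n^\kappa)$ for some $\kappa<1/(2q)$, then
\[
\lim_{n\to\infty}\EE\left[\sup_g\big|\EE[g(\TT_n)]-\EE^*[g(\TT_n^*)]\big|\right]=0,
\]
where $g$ ranges over the $1$-Lipschitz functions from $\RR$ to $[-1,1]$.
\end{cor}

\section{Parametric hypothesis}

Suppose now that $C=C_{\theta_0}$ is a member of a family of copulas $\{C_\theta:\theta\in\Theta\subset\RR^p\}$. Given an estimator $\wh\theta=\wh\theta(\HH_n)$ and its bootstrap version $\wh\theta^*=\wh\theta(\HH_n^*)$, Fermanian et al.\ (2015) work with
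\[
\YY_n=\ZZ_n-\sqrt n(C_{\wh\theta}-C),\qquad \YY_n^*=\ZZ_n^*-\sqrt n(C_{\wh\theta^*}-C_{\wh\theta}).
\]
We make two further assumptions, in which $o_p$ refers to the joint law of the data and the bootstrap sample.
\begin{itemize}
\item[(A2)] For some $\psi:\RR^d\to\RR^p$ with $\int\|\psi\|_2^2\,dH<\infty$,
\[
\wh\theta-\theta_0=\int\psi\,d(\HH_n-H)+o_p(n^{-1/2}),\qquad
\wh\theta^*-\wh\theta=\int\psi\,d(\HH_n^*-\HH_n)+o_p(n^{-1/2}).
\]
\item[(A3)] For each $\bu$, the map $\theta\mapsto C_\theta(\bu)$ has a continuous gradient $\dot C_\theta(\bu)$. For some $\nu>0$ and $K_1<\infty$, and all $\theta$ in a ball around $\theta_0$,
\[
\sup_{\bu}\|\dot C_\theta(\bu)-\dot C_{\theta_0}(\bu)\|_2\le K_1\|\theta-\theta_0\|_2^\nu.
\]
Also, $\dot C_{\theta_0}$ has bounded variation: there is $V<\infty$ with $\sum_k\|\dot C_{\theta_0}(B_k)\|_2\le V$ for every finite family of disjoint boxes.
\end{itemize}

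\begin{thm}\label{param}
Assume (A1)--(A3), and let $L_n=O(n^\kappa)$ with $\kappa<\min\{1/(2q),\nu/2\}$. Then
\[
\lim_{n\to\infty}\EE\left[\sup_{h\in BL_1}\big|\EE[h(\YY_n)]-\EE^*[h(\YY_n^*)]\big|\right]=0.
\]
\end{thm}

{\sc Remark.} This contains Theorem 4 of Fermanian et al.\ (2015). Condition (A3) is their (C4). Condition (A2) is weaker than their (C3), which asks for four moments and remainders of order $o_p(n^{-1/2}/L_n)$.

\section{Proofs}

Almost surely, for each $j$, the numbers $F_j(X_{ij})$, $i\le n$, are distinct points of $(0,1)$ in the same order as the $X_{ij}$. The processes $\ZZ_n$ and $\ZZ_n^*$ depend on the data only through these orderings, so we may assume that $H=C$. Both processes take finitely many values, and no measurability problem arises in (\ref{rate}). A copula is nondecreasing and $1$-Lipschitz in each variable, whence $0\le C_j\le1$. We set $C_j(\bu)=0$ for $u_j\in\{0,1\}$. The letter $K$ denotes constants that depend only on $d,r,\beta$ and $K_0$.

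We use one scale throughout, namely
\[
m=\lfloor n^{1/q}\rfloor,\qquad \delta=1/m.
\]
By the definition of $q$, which exceeds $4$, all $n\ge n_0(q)$ satisfy
\begin{equation}\label{scale}
\sqrt{m^d/n}\le\delta,\qquad m\log n\le n,\qquad m/\sqrt n\le\delta/2,\qquad m^{1+\beta}(m/\sqrt n)^r\le1.
\end{equation}
We assume $n\ge n_0(q)$, since smaller $n$ are covered by enlarging $K$ in (\ref{rate}). The oscillation of a function $a$ on $[0,1]^d$ at this scale is
\[
\omega(a)=\sup_{\|\bu-\bv\|_\infty\le\delta}|a(\bu)-a(\bv)|.
\]

\subsection{\sc Proof of preliminary results}

We begin with the coupling. Partition $(0,1]^d$ into $m^d$ boxes of side $\delta$, called cells. Let $p_Q$ and $\wh p_Q$ be the masses of the cell $Q$ under $C$ and $\HH_n$, and put $\tau=\frac12\sum_Q|p_Q-\wh p_Q|$. Since $\wh p_Q$ has mean $p_Q$ and variance at most $p_Q/n$, the Cauchy--Schwarz inequality and (\ref{scale}) give
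\begin{equation}\label{tau}
\EE[\tau]\le\sum_Q\sqrt{p_Q/n}\le\sqrt{m^d/n}\le\delta.
\end{equation}

Given the data, draw a pair of cells as follows. The pair $(Q,Q)$ has probability $\min(p_Q,\wh p_Q)$. For $Q\ne R$, the pair $(Q,R)$ has probability $(p_Q-\wh p_Q)^+(\wh p_R-p_R)^+/\tau$, read as $0$ if $\tau=0$. The two cells have laws $p$ and $\wh p$, and they differ with probability $\tau$. Now draw $\X'$ from $C$ conditioned on the first cell, and $\X^*$ from $\HH_n$ conditioned on the second. Given the data, $\X'$ has law $C$, $\X^*$ has law $\HH_n$, and
\begin{equation}\label{close}
\PP^*\{\|\X'-\X^*\|_\infty>\delta\}\le\tau.
\end{equation}

Let $(\X_i',\X_i^*)$, $i\le n$, be conditionally independent copies of this pair. Then $(\X_i^*)$ is a bootstrap sample. The conditional law of $(\X_i')$ does not involve the data, so it is an independent copy of $(\X_i)$. A prime will mark any quantity computed from this copy. Define
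\[
\alpha_n=\sqrt n(\HH_n-C),\qquad\alpha_n'=\sqrt n(\HH_n'-C),\qquad\alpha_n^*=\sqrt n(\HH_n^*-\HH_n)
\]
and
\[
\MM_n=\sup_{\|\bu-\bv\|_\infty\le\delta}|\alpha_n'(\bu)-\alpha_n^*(\bv)|.
\]

\begin{lemma}\label{coupling}
For any copula $C$, we have $\EE[\MM_n]\le K(\delta\log n)^{1/2}$.
\end{lemma}

\begin{proof}
Condition on the data. Let $\Gamma=\prod_{j=1}^d\{0,1/n,\ldots,1,X_{1j},\ldots,X_{nj}\}$, and let $\underline\bu\le\bu\le\overline\bu$ be obtained by rounding each coordinate of $\bu$ down and up to this grid. Rounding moves a coordinate by at most $1/n\le\delta$. The grid contains all the coordinates of the data, $\HH_n'$ is monotone and $C$ is Lipschitz, so
\[
\alpha_n^*(\bv)=\alpha_n^*(\underline\bv),\qquad
\alpha_n'(\underline\bu)-d/\sqrt n\le\alpha_n'(\bu)\le\alpha_n'(\overline\bu)+d/\sqrt n.
\]
Hence
\[
\MM_n\le d/\sqrt n+\max\big\{|\alpha_n'(\bu)-\alpha_n^*(\bv)|:\ \bu,\bv\in\Gamma,\ \|\bu-\bv\|_\infty\le3\delta\big\},
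\]
a maximum over at most $N=(2n+1)^{2d}$ pairs. For each such pair,
\[
\alpha_n'(\bu)-\alpha_n^*(\bv)=\frac1{\sqrt n}\sum_{i=1}^n(\xi_i-\EE^*[\xi_i]),\qquad
\xi_i=\1\{\X_i'\le\bu\}-\1\{\X_i^*\le\bv\}.
\]
Suppose that $\xi_i\ne0$ and $\|\X_i'-\X_i^*\|_\infty\le\delta$. Then, for some $j$, exactly one of $X_{ij}'-u_j$ and $X_{ij}^*-v_j$ is positive. These two numbers differ by at most $4\delta$, so $|X_{ij}'-u_j|\le4\delta$. As $X_{ij}'$ is uniform, (\ref{close}) yields $\EE^*[\xi_i^2]\le\tau+8d\delta$. By Lemma \ref{maximal} in the appendix,
\[
\EE^*[\MM_n]\le\frac d{\sqrt n}+\frac{\log(2N)}\lambda+\lambda(\tau+8d\delta),\qquad0<\lambda\le\sqrt n.
\]
Choose $\lambda=(m\log n)^{1/2}$, take expectations and use (\ref{tau}).
\end{proof}

The second lemma is deterministic. For a function $a$ on $[0,1]^d$, write $a_j(s)=a(1,\ldots,1,s,1,\ldots,1)$, with $s$ in position $j$, and
\[
Da(\bu)=a(\bu)-\sum_{j=1}^dC_j(\bu)a_j(u_j).
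\]
The map $D$ is linear, and $\|Da\|_\infty\le(d+1)\|a\|_\infty$.

\begin{lemma}\label{linear}
Assume (A1). Let $G$ be the distribution function of a probability measure on $(0,1]^d$, and let $a=\sqrt n(G-C)$. If $\omega(a)\le1$, then
\[
\big\|\sqrt n(\Phi G-C)-Da\big\|_\infty\le K\omega(a).
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(a)$. Every point is reached from the origin, where $a$ vanishes, in $m$ steps of length at most $\delta$. Thus $\|a\|_\infty\le m\omega$.

Fix $\bu$, and put $v_j=G_j^-(u_j)$ and $b_j=\sqrt n(v_j-u_j)$. We may take $G_j^-(0)=0$, as this does not change $\Phi G$, and we set $a_j(0-)=0$. Since $a_j(s)=\sqrt n(G_j(s)-s)$, the inequalities $G_j(v_j-)\le u_j\le G_j(v_j)$ read
\[
a_j(v_j-)\le-b_j\le a_j(v_j).
\]
They give first $|b_j|\le m$, and then, by (\ref{scale}),
\begin{equation}\label{quantile}
\|\bv-\bu\|_\infty\le m/\sqrt n\le\delta/2,\qquad|b_j+a_j(u_j)|\le\omega.
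\end{equation}
Change $\bu$ into $\bv$ one coordinate at a time. By the mean value theorem, $\sqrt n(C(\bv)-C(\bu))=\sum_jC_j(\bw^j)b_j$ for some points $\bw^j$ with $\|\bw^j-\bu\|_\infty\le\|\bv-\bu\|_\infty$. As $\Phi G(\bu)=C(\bv)+a(\bv)/\sqrt n$, the error at $\bu$ equals
\[
\{a(\bv)-a(\bu)\}+\sum_{j=1}^dC_j(\bw^j)\{b_j+a_j(u_j)\}+\sum_{j=1}^d\{C_j(\bu)-C_j(\bw^j)\}a_j(u_j).
\]
By (\ref{quantile}), the first two parts total at most $(d+1)\omega$ in absolute value.

Consider the $j$th term of the last sum. If $u_j\notin[\delta,1-\delta]$, its absolute value is at most $|a_j(u_j)|\le\omega$, because $a_j(0)=a_j(1)=0$. Otherwise $u_j$ and $w_j^j$ both lie in $[\delta/2,1-\delta/2]$, where $s(1-s)\ge\delta/4$. Then (A1) and (\ref{scale}) bound it by
\[
2dK_0(4m)^\beta(m/\sqrt n)^r\cdot m\omega\le2dK_04^\beta\omega.\qedhere
\]
\end{proof}

\subsection{\sc Proof of Theorem \ref{main}}

Taking $\bu=\bv$ in the definition of $\MM_n$, and then using the triangle inequality, we find
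\[
\|\alpha_n'-\alpha_n^*\|_\infty\le\MM_n,\qquad\omega(\alpha_n')\le2\MM_n,\qquad\omega(\alpha_n^*)\le2\MM_n.
\]
Let $W_n=\omega(\alpha_n)+2\MM_n$. Since $\alpha_n$ and $\alpha_n'$ have the same law, Lemma \ref{coupling} gives
\begin{equation}\label{W}
\EE[W_n]\le4\EE[\MM_n]\le Kn^{-1/(2q)}(\log n)^{1/2}.
\end{equation}
On the event $\{W_n\le1\}$, apply Lemma \ref{linear} to $G=\HH_n'$, $\HH_n^*$ and $\HH_n$. The corresponding functions $a$ are $\alpha_n'$, $\alpha_n+\alpha_n^*$ and $\alpha_n$, and each has oscillation at most $W_n$. Up to uniform errors of at most $KW_n$, the process $\ZZ_n'$ therefore equals $D\alpha_n'$, and $\ZZ_n^*$ equals $D(\alpha_n+\alpha_n^*)-D\alpha_n=D\alpha_n^*$. Consequently,
\begin{equation}\label{sup}
\|\ZZ_n'-\ZZ_n^*\|_\infty\le(d+1)\MM_n+KW_n\le KW_n\qquad\text{on }\{W_n\le1\}.
\end{equation}
For every $h\in BL_1$ we obtain $|h(\ZZ_n')-h(\ZZ_n^*)|\le KL_nW_n$. This follows from (\ref{corners}) and (\ref{sup}) if $W_n\le1$, and from $|h|\le1$ if $W_n>1$. Finally, $\ZZ_n'$ is a copy of $\ZZ_n$ independent of the data, so
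\[
\sup_{h\in BL_1}\big|\EE[h(\ZZ_n)]-\EE^*[h(\ZZ_n^*)]\big|
=\sup_{h\in BL_1}\big|\EE^*[h(\ZZ_n')-h(\ZZ_n^*)]\big|\le KL_n\EE^*[W_n].
\]
Taking expectations and using (\ref{W}) proves (\ref{rate}).\qed

\subsection{\sc Proof of Theorem \ref{param}}

We have $X_{ij}=F_j^-(F_j(X_{ij}))$ almost surely. Composing $\psi$ and the estimator with the $F_j^-$, we may again assume that $H=C$, and we use the same coupling. As above, it suffices to show that $\|\YY_n'-\YY_n^*\|_{\F_n}\to0$ in probability.

By (A2) and Chebyshev's inequality, $\wh\theta$, $\wh\theta'$ and $\wh\theta^*$ are all $\theta_0+O_p(n^{-1/2})$. By (A3) and the mean value theorem,
\[
\|C_\theta-C-(\theta-\theta_0)^\top\dot C_{\theta_0}\|_\infty\le K_1\|\theta-\theta_0\|_2^{1+\nu}
\]
for $\theta$ near $\theta_0$. Hence
\[
\YY_n'-\YY_n^*=\ZZ_n'-\ZZ_n^*-S_n^\top\dot C_{\theta_0}+R_n,\qquad
S_n=\int\psi\,d(\alpha_n'-\alpha_n^*)+o_p(1),
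\]
with $\|R_n\|_\infty=O_p(n^{-\nu/2})$. It follows that
\[
\|\YY_n'-\YY_n^*\|_{\F_n}\le2^dL_n\big(\|\ZZ_n'-\ZZ_n^*\|_\infty+\|R_n\|_\infty\big)+V\|S_n\|_2.
\]
The first term is $o_p(1)$ by (\ref{W}), (\ref{sup}) and the choice of $\kappa$. For the second, conditional independence of the pairs gives
\[
\EE\Big\|\int\psi\,d(\alpha_n'-\alpha_n^*)\Big\|_2^2\le\EE\|\psi(\X_1')-\psi(\X_1^*)\|_2^2.
\]
By (\ref{tau}) and (\ref{close}), $\X_1'-\X_1^*\to0$ in probability. The right side thus tends to zero if $\psi$ is continuous on $[0,1]^d$. Unconditionally, both $\X_1'$ and $\X_1^*$ have law $C$, so the same holds for every $\psi\in L^2(C)$ by density of the continuous functions. Hence $S_n=o_p(1)$.\qed

\appendix
\section{A maximal inequality}

The following is a textbook consequence of the exponential moment method; see Boucheron et al.\ (2013, Section 2.5).

\begin{lemma}\label{maximal}
For each $k\le N$, let $\xi_{k1},\ldots,\xi_{kn}$ be independent, with $|\xi_{ki}|\le1$ and $\EE[\xi_{ki}^2]\le\sigma^2$. Put $U_k=n^{-1/2}\sum_{i=1}^n(\xi_{ki}-\EE[\xi_{ki}])$. Then
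\[
\EE\Big[\max_{k\le N}|U_k|\Big]\le\frac{\log(2N)}\lambda+\lambda\sigma^2,\qquad0<\lambda\le\sqrt n.
\]
\end{lemma}

\begin{proof}
Let $t=\pm\lambda/\sqrt n$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\EE[e^{t\xi_{ki}}]\le\exp(t\EE[\xi_{ki}]+t^2\sigma^2)$, and so $\EE[e^{\pm\lambda U_k}]\le e^{\lambda^2\sigma^2}$. By Jensen's inequality,
\[
\exp\Big(\lambda\EE\big[\max_k|U_k|\big]\Big)\le\sum_{k=1}^N\EE\big[e^{\lambda U_k}+e^{-\lambda U_k}\big]\le2Ne^{\lambda^2\sigma^2}.\qedhere
\]
\end{proof}

\end{document}
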